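\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bB}{\mathbf{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Logarithmic bounds on transport]{Logarithmic bounds on transport for long range operators with any number of frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the $p$-th moment of the position operator by $C(\ln t)^{p/\sigma}$, uniformly in the phase, for long range quasiperiodic operators in any dimension, with any number of Diophantine frequencies and a large nondegenerate analytic potential. The parameter $\sigma$ tends to the optimal value $1$ as the coupling grows. The proof counts resonances by the determinant method. For one frequency in dimension one we obtain the optimal bound $C(\ln t)^p$, up to an arithmetic threshold that is sharp for the cosine.
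\end{abstract}
\maketitle

\section{Introduction}

Bourgain's approach to quasiperiodic localization \cite{bbook} rests on a count: among the small boxes inside a box of size $N$, at most $N^{1-\delta}$ have a badly behaved Green's function. Jitomirskaya and Liu \cite{JL} showed that this sublinear bound already slows down the quantum evolution, because in dimension one a single good box is a barrier. No phases are discarded in the count, so their conclusion holds for every phase. Localization in general does not \cite{JS}.

We consider operators on $\ell^2(\Z^d)$ of the form
\begin{equation}\label{op}
(H_\theta u)_n=\epsilon\sum_{k\in\Z^d}a_{n-k}u_k+v(S^n\theta)u_n,\qquad \theta\in\T^b .
\end{equation}
Here $|a_n|\le A_1e^{-a|n|}$, $a_{-n}=\overline{a_n}$, $\epsilon\in[-1,1]$, and $v:\T^b\to\R$ is analytic. The main example of the action $S$ is the shift $S^n\theta=\theta+\omega n$, where $\omega$ is a $b\times d$ matrix. When $d=b=1$ we write $\omega=\alpha$. The barrier criterion of \cite{JL} gives the following for the transport exponents \eqref{exp}.

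\begin{theorem}[\cite{JL}]\label{JLthm}
Let $d=b=1$, let $v$ be non-constant and let $\alpha$ be Diophantine. If $|\epsilon|\le\epsilon_0(v,A_1,a)$, then $\beta^+_{\phi,\theta}(p)=0$ for all $\theta$, all $p>0$ and all finitely supported $\phi$.
\end{theorem}

For Schr\"odinger operators on $\Z$ such results go back to \cite{DT1,DT2}, and power-logarithmic bounds to \cite{JP}. Power-logarithmic criteria for long range operators were found in \cite{SS,Liu23,Brad}. To our knowledge, the best bounds on the $p$-th moment obtained from them are these.
\begin{itemize}
\item For $d=1$, non-constant $v$ and almost every $\omega\in\T^b$, the bound is $(\ln t)^{pb+\varepsilon}$ \cite{LPT}. Whether it is sharp is left open there. For skew-shifts see \cite{LPW}.
\item For $d\ge2$, arithmetic results cover only $b=1$ and a class of frequencies with $d=b=2$ \cite{SS,Liu23}, based on \cite{BK,Liu22}. The Green's function estimates for general $d$ and $b$ \cite{B07,JLS} discard a set of frequencies that has no arithmetic description.
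\item For $d=b=1$ and Diophantine $\alpha$, the bound is $(\ln t)^{p+\varepsilon}$ \cite{SS,Liu23}. Liu and Wang \cite{LW} showed that $c(\ln t)^p$ is attained along a sequence of times for the supercritical almost Mathieu operator. Weaker upper bounds for Schr\"odinger operators with some Liouville frequencies are in \cite{SS,Brad}.
\end{itemize}

In this paper we treat all $d$, all $b$ and all Diophantine frequencies, under an explicit nondegeneracy condition on $v$, and we replace the exponent $pb$ by one arbitrarily close to $p$. In the setting of Theorem \ref{JLthm} we reach exactly $(\ln t)^p$, with no extra hypothesis and for more frequencies.

A bound for arbitrary semi-algebraic sets of small measure cannot give the count we need, since a hyperplane may contain about $N^{(b-1)/(b+1)}$ of the first $N$ points of an orbit \cite{LPT}. Instead we carry a stronger property through the multiscale analysis: the set of bad \emph{complex} phases contains no sizable piece of an algebraic curve of bounded degree. By an adaptation of the determinant method of Bombieri--Pila \cite{BP} and Pila--Wilkie \cite{PW}, an orbit visits such a set very rarely.

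We turn to precise statements. With $|n|$ the maximum norm, put
\[
M^p_{\phi,\theta}(t)=\sum_{n}|n|^p|(e^{-itH_\theta}\phi)_n|^2,\qquad
\langle|X|^p_{\phi,\theta}\rangle(T)=\frac2T\int_0^\infty e^{-2t/T}M^p_{\phi,\theta}(t)\,dt,
\]
\begin{equation}\label{exp}
\beta^+_{\phi,\theta}(p)=\limsup_{T\to\infty}\frac{\ln\langle|X|^p_{\phi,\theta}\rangle(T)}{p\ln T}.
\end{equation}
We allow any action of $\Z^d$ on $\T^b$ of the form $S^n\theta=U(n)\theta+\omega(n)$, where $U(n)\in GL_b(\Z)$ and $\omega(n)\in\R^b$ are polynomials in $n$. This includes shifts and skew-shifts. We call $S$ \emph{Diophantine} if for some $\gamma,\tau>0$,
\begin{equation}\label{DC}
\operatorname{dist}_{\T^b}(S^n\theta,\theta)\ge\gamma|n|^{-\tau}\qquad(\theta\in\T^b,\ n\ne0).
\end{equation}
A \emph{curve} is a complex algebraic subset of $\C^b$ of pure dimension one, and a \emph{branch} is an irreducible germ of a curve. We call $v$ \emph{nondegenerate} if its holomorphic extension is non-constant on every branch at every point of $\R^b$. For $b=1$ this means that $v$ is non-constant.

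\begin{theorem}\label{main}
Let $d,b\ge1$, let $S$ be Diophantine and let $v$ be nondegenerate. For every $0<\sigma<1$ there are $\epsilon_0,C>0$ such that for $|\epsilon|\le\epsilon_0$, all $\theta\in\T^b$, $m,n\in\Z^d$ and $t\ge2$,
\begin{equation}\label{cone}
|e^{-itH_\theta}(m,n)|\le Ct^2e^{-|m-n|^\sigma}.
\end{equation}
Consequently, for $p>0$ and finitely supported $\phi$,
\[
\sup_\theta M^p_{\phi,\theta}(t)\le C_{p,\phi}(\ln t)^{p/\sigma},
\]
and $\beta^+_{\phi,\theta}(p)=0$ for every $\theta$.
\end{theorem}

For trigonometric polynomials the hypothesis on $v$ is easy to check, and it cannot be weakened.

\begin{corollary}\label{trig}
Let $v$ be a trigonometric polynomial. If $v$ is non-constant on every closed geodesic $\theta+\R k$, $k\in\Z^b\setminus\{0\}$, then $v$ is nondegenerate, so Theorem \ref{main} applies. Otherwise, provided $a_n\ne0$ for some $n\neq 0$, there are a Diophantine shift and a phase for which $\beta^+_{\delta_0,\theta}(2)=1$ for every $\epsilon\ne0$.
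\end{corollary}

\begin{remark}\label{examples}
The first alternative holds for $v=\sum_{j=1}^b2^j\cos2\pi\theta_j$. If $M>b/2$ is an integer, it holds for almost every real trigonometric polynomial with frequencies in $[-M,M]^b$.
\end{remark}

\begin{corollary}\label{dim}
In the setting of Theorem \ref{main}, all spectral measures of $H_\theta$ are zero dimensional, for every $\theta$.
\end{corollary}

For $d=b=1$, let $\kappa$ be the largest number of zeros of $v-E$ on $\T$, $E\in\R$, counted with multiplicity. For irrational $\alpha$ put
\[
\beta(\alpha)=\limsup_{n\to\infty}\frac{-\ln\|n\alpha\|_{\R/\Z}}{n}.
\]

\begin{theorem}\label{one}
Let $d=b=1$, let $v$ be non-constant and let $0\le\beta_0<a/\kappa$. There are $\epsilon_0,c>0$, depending only on $v,A_1,a,\beta_0$, such that for $|\epsilon|\le\epsilon_0$ and $\beta(\alpha)\le\beta_0$,
\[
|e^{-itH_\theta}(m,n)|\le Ct^2e^{-c|m-n|}\qquad(t\ge2),
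\]
with $C$ independent of $\theta,m,n,t$. Consequently $\sup_\theta M^p_{\phi,\theta}(t)\le C_{p,\phi}(\ln t)^p$ for $p>0$ and finitely supported $\phi$.
\end{theorem}

The case $\beta_0=0$ contains Theorem \ref{JLthm}, and $\epsilon_0$ remains independent of $\alpha$. The next theorem shows that the exponent $p$ cannot be lowered for any $b$. It also shows that the threshold $a/\kappa$ cannot be raised when $\kappa=2$, as for the cosine.

\begin{theorem}\label{sharp}
Let $d=1$ and let $S$ be a shift.
\begin{enumerate}
\item Let $b$ and $\omega$ be arbitrary, $v$ even, $\epsilon\ne0$, $a_{\pm1}=1$ and $a_n=0$ otherwise. Then $\sup_\theta\langle|X|^p_{\delta_0,\theta}\rangle(T)\ge c_p(\ln T)^p$ for all large $T$.
\item Let $b=1$, $\epsilon>0$, $a_n=e^{-a|n|}$ and $\beta(\alpha)>a/2$. Then for every large $p$ there is a phase with $\beta^+_{\delta_0,\theta}(p)>0$.
\end{enumerate}
\end{theorem}

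The proof is in the appendix. Part (1) uses the reflection symmetry of \cite{JS,LW}. Unlike the result of \cite{LW}, it needs no localization hypothesis and holds at all large times, but its phase depends on $T$.

\begin{remark}
In Theorem \ref{main}, $\epsilon_0$ depends on $\sigma$. For $b\ge2$ we do not obtain the exponent $p+o(1)$ at a fixed $\epsilon$. We also do not treat degenerate potentials, such as $\cos2\pi\theta_1+\cos2\pi\theta_2$, under conditions stronger than \eqref{DC}; for $d=1$ these are covered by the bound of \cite{LPT}. For $d=b=1$ the range $a/\kappa\le\beta(\alpha)\le a/2$ remains undecided.
\end{remark}

Finally we state the count behind Theorem \ref{main}. Fix $K$ such that the spectra of all operators \eqref{op} lie in $[-K+1,K-1]$. Outside the appendix, $z$ is a complex number with $|z|\le K+1$. Let $H_\Lambda$ be the restriction of $H_\theta$ to $\Lambda\subset\Z^d$, and let $G_\Lambda=(H_\Lambda-z)^{-1}$, $G=G_{\Z^d}$. A \emph{cube of radius $N$} is a translate $Q$ of $Q_N=[-N,N]^d\cap\Z^d$. For $j=1,\dots,4$ we call it \emph{$j$-good} if $G_Q$ exists and
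\[
|G_Q(x,y)|\le je^{N^{1/4}}\ \text{ for all }x,y,\qquad
|G_Q(x,y)|\le je^{-N^{1/2}}\ \text{ for }|x-y|\ge \tfrac N2 .
\]

\begin{theorem}\label{count}
Let $S$ be Diophantine, $v$ nondegenerate and $0<\eta\le1/100$. There are $0<\rho<\eta$ and $\epsilon_0,N_1>0$ such that for $|\epsilon|\le\epsilon_0$, $N>N_1$, all $\theta\in\T^b$ and all $z$,
\[
\#\{n\in Q_N:\ n+Q_{\lfloor N^\rho\rfloor}\text{ is not $3$-good}\}\le N^{2\eta}.
\]
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{secmain}

Here we deduce Theorem \ref{main} from Theorem \ref{count}. The barrier interval of \cite{JL} becomes a shell, as in \cite{Liu23}. We allow complex potentials, since the same estimates are needed in the next section. Throughout, $C$ and $c$ are positive constants that do not depend on the scales, on $\theta$ or on $z$.

Call $x\in\Lambda$ \emph{$\ell$-regular} if there is a $4$-good cube $Q$ of radius $\ell$ with $\Lambda\cap(x+Q_\ell)\subset Q\subset\Lambda$. Let $g_x$ be the row $G_Q(x,\cdot)$, extended by zero. For large $\ell$,
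\begin{equation}\label{row}
\begin{gathered}
g_x(H_\Lambda-z)=\delta_x+k_x,\\
\|g_x\|_1\le\tfrac12e^{\ell^{1/3}},\qquad \sum_w|k_x(w)|e^{|w-x|/\ell}\le e^{-\ell^{1/3}}.
\end{gathered}
\end{equation}
Indeed, $k_x$ vanishes on $Q$, and $k_x(w)=\epsilon\sum_{y\in Q}G_Q(x,y)a_{y-w}$ for $w\in\Lambda\setminus Q$. In each term either $|x-y|\ge\ell/2$ or $|y-w|\ge\ell/2$, while $e^{|w-x|/\ell}\le e^2e^{|w-y|/\ell}$.

\begin{lemma}\label{barrier}
Let $\ell$ be large, $N\ge10\ell$, $M\in\mathbb N$ and $\|G_\Lambda\|\le T$. Let $x,y\in\Lambda$ with $|x-y|\ge N/2$. Suppose fewer than $M$ sites of $\Lambda$ within distance $N/4$ of $x$ fail to be $\ell$-regular. Then
\[
|G_\Lambda(x,y)|\le CN^dT^2e^{-N/(8M\ell)}.
\]
\end{lemma}

\begin{proof}
Put $W=N/(8M)$ and split $(0,N/4)$ into $M$ intervals of length $2W$. For the midpoint $R$ of one of them, all sites $w\in\Lambda$ with $\Delta(w):=\bigl||w-x|-R\bigr|<W$ are regular. Their cubes do not contain $y$. So by \eqref{row}, $u=G_\Lambda\delta_y$ satisfies $u(w)=-\sum_{w'}k_w(w')u(w')$ at these sites.

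The function $\varphi=(W-\Delta)_+/\ell$ is bounded and $1/\ell$-Lipschitz, and it vanishes at all other sites. Hence $m=\sup e^\varphi|u|$ satisfies $m\le\max(T,m/2)$. Thus $m\le T$, and
\[
|u(w)|\le Te^{(\Delta(w)-W)/\ell}\qquad(w\in\Lambda).
\]
Let $\chi$ be the indicator of $\{|w-x|\le R\}$. If $\chi(w)\ne\chi(w')$, then $\Delta(w)\le|w-w'|$. Therefore $\|[H_\Lambda,\chi]u\|_1\le CN^dTe^{-W/\ell}$. Since $\chi u=G_\Lambda[H_\Lambda,\chi]u$ and $\chi(x)=1$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Apply Theorem \ref{count} with $3\eta<1-\sigma$, at the phase $S^m\theta$. Then apply Lemma \ref{barrier} with $\Lambda=\Z^d$, $N=|m-n|$, $\ell=\lfloor N^\rho\rfloor$ and $M=\lfloor N^{2\eta}\rfloor+1$. If $\|G(z)\|\le t$, this gives
\[
|G(z)(m,n)|\le Ct^2e^{-|m-n|^\sigma}.
\]
(For bounded $|m-n|$ the estimate is trivial.) As in \cite{DT2}, write
\[
e^{-itH_\theta}=-\frac1{2\pi i}\oint e^{-itz}G(z)\,dz
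\]
over the boundary of the rectangle $|\Re z|\le K$, $|\Im z|\le1/t$. On it $|e^{-itz}|\le e$ and $\|G(z)\|\le t$, which proves \eqref{cone}.

Let $R=(10\ln t)^{1/\sigma}$. The sites $|n|\le R$ contribute at most $R^p\|\phi\|^2$ to $M^p_{\phi,\theta}(t)$. By \eqref{cone} the others contribute at most $C_\phi t^4\sum_{|n|>R}|n|^pe^{-2|n|^\sigma}\le C_{p,\phi}$.
\end{proof}

\section{Proof of Theorem \ref{count}}

Call $X\subset\C^b$ \emph{$(D,r)$-thin} if every path that lies in $X$ and on a curve of degree at most $D$ has diameter less than $r$. We first show that orbits rarely visit thin semi-algebraic sets. We then prove, by induction on the scale, that the sets of bad phases are thin.

A semi-algebraic set has \emph{complexity} at most $B$, where $B\ge2$, if it is a Boolean combination of sign conditions on at most $B$ real polynomials of degree at most $B$. The complexity of a map is that of its graph. We identify $\C^b$ with $\R^{2b}$ and use the Euclidean norm $\|\cdot\|$. We need the following known facts, in which the ambient dimensions are fixed.

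\begin{itemize}
\item[(F1)] A set defined by a fixed first order formula from sets of complexity $B$ has complexity at most $B^C$. A set of complexity $B$ has at most $B^C$ connected components, and they are path connected \cite{BPR}.
\item[(F2)] The boundary of a semi-algebraic subset of $\R^k$ has dimension less than $k$. A semi-algebraic map on such a subset is $C^1$ off a set of dimension less than $k$. A set of dimension less than $k$ and bounded complexity is a union of boundedly many cells of bounded complexity, on each of which some coordinate projection to $\R^{k-1}$ is injective \cite{BPR}.
\item[(F3)] (Yomdin--Gromov lemma, in the form of \cite[Theorem 1]{BN}.) Let $m\ge1$. A set $Z\subset[-1,1]^k$ of complexity $B$ and dimension at most $j$ is the union of the images of at most $B^{C(m)}$ maps $(0,1)^j\to Z$ of $C^m$ norm at most $C(m)$.
\item[(F4)] Curves of bounded degree have bounded complexity. Conversely, a semi-algebraic subset of $\C^b$ of real dimension at most one and bounded complexity lies on a curve of bounded degree: complexify it in $\C^{2b}$ and apply $(x,y)\mapsto x+iy$. By compactness of Chow varieties \cite{Har}, every sequence of curves of degree at most $D$ has a subsequence whose limit points all lie on one curve of degree at most $D$.
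\end{itemize}

The first lemma is the determinant argument of \cite{BP,PW}, for points near a set.

\begin{lemma}\label{det}
Given $k\ge1$ and $\eta>0$, there are $q$ and $C_0$ with the following property. If $N\ge2$ and $Z\subset[-N,N]^k$ has complexity $B$ and dimension less than $k$, then the integer points within $N^{-C_0}$ of $Z$ lie on at most $B^{C_0}N^\eta$ real algebraic hypersurfaces of degree at most $q$.
\end{lemma}

\begin{proof}
Let $J=\binom{q+k}{k}$ and $m=\lceil4kq/\eta\rceil$. The polynomials of degree less than $m$ in $k-1$ variables form a space of dimension $O(q^{k-1})$. Fix $q$ so large that this dimension is at most $J/2$, and let $C_0\ge4q$.

Parametrize $Z/N$ by $C^m$ maps $\psi$ as in (F3). Cut $(0,1)^{k-1}$ into at most $2^kN^\eta$ cubes of side at most $N^{-\eta/k}$. Fix one map and one cube. Let $n_1,\dots,n_J$ be integer points with $n_i$ within $N^{-C_0}$ of $N\psi(t_i)$, where all $t_i$ lie in that cube. Consider the $J\times J$ matrix of monomials $(n_i/N)^\mu$ of degree at most $q$.

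Replace each entry by the value at $t_i$ of the Taylor polynomial of $\psi^\mu$ of degree $m-1$ about the center of the cube. This changes the entries by $O(N^{-4q})$ and gives a bounded matrix of rank at most $J/2$. By multilinearity, the original determinant is $O(N^{-2qJ})$. It also lies in $N^{-qJ}\Z$, so it vanishes for large $N$.

Thus the monomial vectors of the integer points attached to this map and cube span a proper subspace. In other words, these points lie on one hypersurface of degree at most $q$. Bounded $N$ is handled by increasing $C_0$.
\end{proof}

\begin{lemma}\label{orbit}
Given $k,b,B_0$ and $\tau,\eta>0$, there are $D$ and $C_*$ with the following property. Let $N\ge2$, let $\cD\subset[-N,N]^k$, and let $f:\cD\to\C^b$ be semi-algebraic of complexity at most $B_0$. Let $Y\subset\C^b$ be a $(D,N^{-C_*})$-thin semi-algebraic set of complexity $B$. Then every $N^{-\tau}$-separated subset of $Y\cap f(\cD\cap\Z^k)$ has at most $B^{C_*}N^\eta$ elements.
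\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. ``Bounded'' means bounded in terms of $k,b,B_0,\tau,\eta$. Let $\cD'$ be the set of interior points of $\cD$ near which $f$ is $C^1$. Let $f_1,\dots,f_{2b}$ be the real coordinates of $f$, and put
\begin{align*}
\cD_0&=\{x\in\cD':\ |\partial_if_j(x)|\le N^{-\tau-1}\text{ for all }i,j\},\\
\cD_{ij}^\pm&=\{x\in\cD':\ f(x)\in Y,\ \pm\partial_if_j(x)>N^{-\tau-1}\}.
\end{align*}
Apply (F3) to $\cD_0/N$ with $m=1$. By the chain rule, $f(\cD_0)$ is a union of boundedly many sets of diameter $O(N^{-\tau})$. So it contains boundedly many of our separated points.

Let $Z$ be the union of $\cD\setminus\cD'$ and the boundaries of all $\cD^\pm_{ij}$. It has dimension less than $k$ and complexity at most $B^C$. Take $q,C_0$ from Lemma \ref{det} with $\eta/2$ in place of $\eta$. Suppose some $x\in\cD^\pm_{ij}$ is at distance more than $N^{-C_0}$ from $Z$. Then the segment $x+[0,N^{-C_0}]e_i$ lies in $\cD^\pm_{ij}$. Its image is a path in $Y$ of diameter at least $N^{-\tau-1-C_0}$, and by (F4) it lies on a curve of bounded degree. For large $D$ and $C_*$ this contradicts thinness.

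Hence all points of $f^{-1}(Y)\setminus\cD_0$ are within $N^{-C_0}$ of $Z$. By Lemma \ref{det}, the integer ones lie on $B^CN^{\eta/2}$ hypersurfaces of degree at most $q$. Split the intersection of $\cD$ with each hypersurface into cells $W$ as in (F2), with injective coordinate projections $\pi:W\to[-N,N]^{k-1}$. These send integer points to integer points, and the maps $f\circ\pi^{-1}$ have bounded complexity. The induction hypothesis with $\eta/2$, applied to each of these maps, completes the proof.
\end{proof}

Next we need Cartan's lemma on curves, uniformly in the curve. Here complex phases are essential. A real algebraic curve may be a tiny oval, but a complex one leaves every ball.

\begin{lemma}\label{cartan}
Given $D$ and $b$, there are $0<c<1/2$ and $C$ with the following property. Let $\cC$ be a curve of degree at most $D$, and let $\Gamma\subset\cC$ be a path of diameter at least $r$ starting at $\theta_0$. Let $\bB$ be the open ball of radius $R\le1$ about $\theta_0$, where $0<r\le cR$. Then there is a complex linear form $\lambda$ of norm one such that, for $|\zeta|\le cR$, the set
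\[
\Phi_\zeta=\{\theta\in\cC\cap\bB:\ \lambda(\theta-\theta_0)=\zeta\}
\]
has between $1$ and $D$ points, and every holomorphic $f$ on $\bB$ with $|f|\le1$ satisfies
\[
\sup_{\Gamma\cap\bB}|f|\ge\Bigl(\min_{\Phi_\zeta}|f|\Bigr)^{C\ln(1/r)}.
\]
\end{lemma}

\begin{proof}
After translating and rescaling, which replaces $r$ by $r/R\ge r$, we may take $\theta_0=0$ and $R=1$. Stop $\Gamma$ at its first point $\theta_1$ with $\|\theta_1\|=r/2$.

A sphere contains no holomorphic disc, so $\cC\cap\partial\bB$ has real dimension at most one. By (F3) it is covered by $O(1/c)$ balls of radius $c$ centered on $\partial\bB$. For a unit vector $\theta$ and a uniformly random $\lambda$, the probability that $|\lambda(\theta)|\le3c$ is $O(c^2)$. Hence, for small $c$, some $\lambda$ satisfies $|\lambda|>2c$ on $\cC\cap\partial\bB$ and $|\lambda(\theta_1)|\ge cr/2$.

Then $\lambda$ maps $\{\theta\in\cC\cap\bB:|\lambda(\theta)|<2c\}$ properly to the disc $|\zeta|<2c$. It is therefore a finite branched covering of this disc \cite{Ch}, with at most $D$ sheets by B\'ezout's theorem. The function $F(\zeta)=\prod_{\theta\in\Phi_\zeta}f(\theta)$, with points counted with multiplicity, is holomorphic. It satisfies
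\[
|F|\le1,\qquad |F(\zeta)|\ge\min_{\Phi_\zeta}|f|^D,\qquad |F(\lambda(\theta))|\le|f(\theta)|\quad(\theta\in\Gamma).
\]
Fix $|\zeta|\le c$. By Cartan's lemma \cite[Lecture 11]{Lev}, $|F(w)|\ge|F(\zeta)|^{C\ln(1/r)}$ for all $|w|\le c$ outside discs of total diameter less than $cr/2$. These discs cannot cover the path $\lambda(\Gamma)$.
\end{proof}

\begin{lemma}\label{pot}
Let $v$ be nondegenerate. Given $D$, there are $h,C>0$ such that for all small $r$ and all $z$, the set $\{\theta:\|\Im\theta\|\le h,\ |v(\theta)-z|<r^C\}$ is $(D,r)$-thin.
\end{lemma}

\begin{proof}
All curves in this proof have degree at most $D$. We claim that for small $h$, the function $v$ is non-constant on every branch at every point of the strip $\|\Im\theta\|\le2h$. Otherwise, by periodicity, $v$ is constant on branches of curves $\cC_j$ at points $\theta_j\to\theta_\infty\in\R^b$. Fix a small ball $\bB$ about $\theta_\infty$. Then $v$ is constant on an irreducible analytic component of $\cC_j\cap\bB$ through $\theta_j$. This component is connected and noncompact, so it meets any given smaller concentric sphere once $j$ is large. By (F4), some curve contains a point with $v=v(\theta_\infty)$ on each of these spheres. Then $v$ is constant on one of its branches at $\theta_\infty$, a contradiction. This proves the claim. It follows that a level set of $v$ meets a curve in only finitely many points of any compact subset of the strip.

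Now let $\Gamma$ be a path of diameter at least $r$ on a curve, with $\|\Im\theta\|\le h$ on $\Gamma$. Apply Lemma \ref{cartan} with $R=h$ to a fixed multiple of $v-z$. It suffices to bound
\[
\sup_{|\zeta|\le ch}\ \min_{\Phi_\zeta}|v-z|
\]
from below uniformly. Suppose it tends to zero along a sequence of data $(\cC,\theta_0,\lambda,z)$. By periodicity and (F4) we may pass to a limit. For each $|\zeta|\le ch$, the limit curve contains a point with $\|\theta-\theta_0\|\le h$, $\lambda(\theta-\theta_0)=\zeta$ and $v(\theta)=z$. These are infinitely many points, which is impossible.
\end{proof}

We now set up the induction. Its general scheme, which combines a sublinear bound with Cartan's lemma, is that of \cite{BGS,B07}. Fix an integer $s\ge1$ such that $\|U(n)\|+\|\omega(n)\|\le N^s$ for $n\in Q_N$, $N\ge2$. For large $N$ put
\begin{gather*}
r_N=e^{-N^{1/10}},\qquad\Sigma_N=\{\theta\in\C^b:\|\Im\theta\|\le N^{-2s}\},\\
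X_N^j=\{\theta\in\Sigma_N:\ Q_N\text{ is not $j$-good for }H_\theta\},
\end{gather*}
and let $\Omega=\{\theta:\Re\theta\in[-2,2]^b\}$. We will use three observations.

\emph{Stability.} By the resolvent identity, a $j$-good cube of large radius $N$, $j\le3$, is still $(j+1)$-good after the potential is changed by at most $e^{-N^{2/3}}$.

\emph{Approximation.} Truncate the Fourier series of $v$ at order $CN$ and replace the exponentials by Taylor polynomials. This approximates each $v(S^n\theta)$, $n\in Q_N$, within $e^{-N^{2/3}}$ on $\Sigma_N\cap\Omega$ by a polynomial in $\theta$ of degree $N^{s+2}$. Let $Y_N\subset\Sigma_N\cap\Omega$ be the set where $Q_N$ is not $2$-good for the approximate potential. By Cramer's rule, $Y_N$ is semi-algebraic of complexity at most $N^{C_1}$, where $C_1=2d+s+3$. By stability,
\begin{equation}\label{sandwich}
X_N^3\cap\Omega\subset Y_N\subset X_N^1 .
\end{equation}

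\emph{Covering.} Let $X$ be $\Z^b$-periodic with $X\cap\Omega\subset Y$, where $Y$ is $(D,r)$-thin of complexity at most $N^C$. Let $\cC$ be a curve of degree at most $D$, and let $\bB$ be a ball of radius at most $N^{-s}$. Then the set
\begin{equation}\label{cover}
\{\theta\in\cC\cap\bB:\ S^n\theta\in X\text{ for some }n\in Q_N\}
\end{equation}
is covered by $N^{C'}$ sets of diameter at most $N^sr$. Indeed, for each $n$ there is $m\in\Z^b$ such that $\theta\mapsto S^n\theta-m$ maps $\bB$ into $\Omega$. This affine map preserves the degree of $\cC$, and its inverse is $N^s$-Lipschitz because $U(n)^{-1}=U(-n)$. By (F1), the image of $\cC$ meets $Y$ in polynomially many components, and each has diameter at most $r$.

Take $D$ and $C_*$ from Lemma \ref{orbit} with $k=d+b$, with $\tau$ from \eqref{DC}, and with $\eta/(s+1)$ in place of $\eta$. For $B_0$ take a bound on the complexity of the polynomial maps
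\begin{equation}\label{lift}
f(n,m)=U(n)\theta+\omega(n)-m
\end{equation}
on cubes of $\R^{d+b}$. It does not depend on $\theta$ or on the cube. Fix
\[
0<\rho<\frac{\eta}{d+C_1C_*},\qquad\text{and write}\qquad\ell=\lfloor N^\rho\rfloor,\quad L=\lfloor N^{1/10}\rfloor .
\]

\begin{lemma}\label{few}
Let $N$ be large and suppose $X^1_\ell$ is $(D,r_\ell)$-thin. Then for every $\theta\in\Sigma_N$, at most $N^{2\eta}$ of the cubes $n+Q_\ell$, $n\in Q_N$, fail to be $3$-good.
\end{lemma}

\begin{proof}
We may assume $\Re\theta\in[0,1]^b$. For $n\in Q_N$ we have $S^n\theta\in\Sigma_\ell$. If $n+Q_\ell$ is not $3$-good, then by \eqref{sandwich} the point \eqref{lift} lies in $Y_\ell$ for some $m\in\Z^b$ with $|m|\le N^{s+1}$. By \eqref{DC}, applied to $\Re\theta$, the points obtained from distinct $n$ are $N^{-(s+1)\tau}$-separated. Also $Y_\ell$ is $(D,r_\ell)$-thin and $r_\ell\le N^{-(s+1)C_*}$. Lemma \ref{orbit}, at scale $N^{s+1}$, bounds their number by $\ell^{C_1C_*}N^\eta\le N^{2\eta}$.
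\end{proof}

\begin{lemma}\label{step}
Let $N$ be large. If $X_\ell^1$ is $(D,r_\ell)$-thin and $X_L^1$ is $(D,r_L)$-thin, then $X_N^1$ is $(D,r_N)$-thin.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Sigma_N$ be a path of diameter at least $r_N$, starting at $\theta_0$, on a curve $\cC$ of degree at most $D$. We must find a point of $\Gamma$ at which $\Lambda=Q_N$ is $1$-good. Let $\bB$ be the ball of radius $R=e^{-\ell}$ about $\theta_0$, and take $\lambda$ and $\Phi_\zeta$ from Lemma \ref{cartan}. Note that $S^n\bB\subset\Sigma_L$ for $n\in Q_N$.

\emph{Step 1: few sites are singular on $\bB$.} To $x\in\Lambda$ attach the cube $x^*+Q_\ell$, where $x^*$ is the point of $Q_{N-\ell}$ closest to $x$ in each coordinate. This cube lies in $\Lambda$ and contains $\Lambda\cap(x+Q_\ell)$. Call $x$ \emph{singular} if its cube is not $3$-good at $\theta_0$. By Lemma \ref{few} there are at most $(2\ell+1)^dN^{2\eta}\le N^{3\eta}$ singular sites. On $\bB$ the potential varies by at most $CN^sR\le e^{-\ell^{2/3}}$. So every other site $x$ is $\ell$-regular for all $\theta\in\bB$, and its row $g_x(\theta)$ is holomorphic on $\bB$.

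\emph{Step 2: a fiber on which $G_\Lambda$ is controlled.} Apply the covering observation to $X_L^3$ and $Y_L$. The image of the set \eqref{cover} under $\lambda$ has area at most $N^Cr_L^2$. This is $o(R^2)$, since $\rho<1/100$. Hence some fiber $\Phi_\zeta=\{\theta_1,\dots,\theta_J\}$, with $|\zeta|\le cR$ and $1\le J\le D$, avoids that set. At each $\theta_j$ all sites of $\Lambda$ are $L$-regular. By \eqref{row} and a Neumann series, $G_\Lambda(\theta_j)$ exists and its rows have $\ell^1$ norm at most $e^{L^{1/3}}$.

\emph{Step 3: from the fiber to the path.} For $\theta\in\bB$ let $P_j(\theta)$ be the matrix whose row $x$ is $G_\Lambda(\theta_j)(x,\cdot)$ if $x$ is singular, and $g_x(\theta)$ otherwise. Put
\[
F_j(\theta)=P_j(\theta)(H_\Lambda(\theta)-z).
\]
This matrix is holomorphic on $\bB$. Its singular rows have $\ell^1$ norm at most $Ce^{L^{1/3}}$. Its other rows are within $e^{-\ell^{1/3}}$ of those of the identity, in $\ell^1$ norm. So its determinant and all its minors are bounded by
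\[
(1+e^{-\ell^{1/3}})^{|\Lambda|}\,(Ce^{L^{1/3}})^{N^{3\eta}}\le e^{N^{1/14}}.
\]
At $\theta_j$ the singular rows equal those of the identity. Hence
\[
|\det F_j(\theta_j)|\ge(1-e^{-\ell^{1/3}})^{|\Lambda|}\ge1/2 .
\]
Let $f=\sum_jc_j\det F_j$, with $c_j$ independent and uniform in the unit disc. For each $j$, the probability that $|f(\theta_j)|<1/(4D)$ is at most $1/(2D)^2$. So we can fix the $c_j$ with $|f|\ge1/(4D)$ on $\Phi_\zeta$. Also $|f|\le De^{N^{1/14}}$ on $\bB$. Lemma \ref{cartan} now gives $\theta\in\Gamma\cap\bB$ and $j$ such that
\[
|\det F_j(\theta)|\ge\exp(-CN^{1/14}N^{1/10}).
\]
At this point $G_\Lambda=F_j^{-1}P_j$ exists, and Cramer's rule gives $\|G_\Lambda\|\le e^{N^{1/5}}$.

\emph{Step 4: decay.} At the same point, Lemma \ref{barrier} with $M=\lfloor N^{3\eta}\rfloor+1$ gives, for $|x-y|\ge N/2$,
\[
|G_\Lambda(x,y)|\le CN^de^{2N^{1/5}}e^{-N^{1-5\eta}}\le e^{-N^{1/2}}.
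\]
So $\Lambda$ is $1$-good there.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{count}]
None of the largeness conditions above depends on $\epsilon\in[-1,1]$ or on $z$. Fix a large integer $N_0$ and let $N_1=N_0^{1/\rho}$. We show that for small $\epsilon$, the set $X_N^1$ is $(D,r_N)$-thin when $N_0\le N\le N_1$. Lemma \ref{step} then gives the same for all $N\ge N_0$, and Lemma \ref{few} proves the theorem.

Let $\delta=e^{-N^{1/5}}$ and $X=\{\theta:\|\Im\theta\|\le h,\ |v(\theta)-z|\le\delta\}$, with $h$ from Lemma \ref{pot}. Approximating $v$ by a polynomial, we enclose $X\cap\Omega$ in a set $Y$ of complexity $N^C$, inside the same strip, on which $|v-z|\le3\delta$. By Lemma \ref{pot}, $Y$ is $(D,e^{-cN^{1/5}})$-thin. So the set \eqref{cover} is covered by sets of total diameter at most $N^Ce^{-cN^{1/5}}<r_N$.

A path in $\Sigma_N\cap\cC$ of diameter at least $r_N$ has a subpath of diameter exactly $r_N$, which these sets cannot cover. Hence it contains a point $\theta$ with $|v(S^n\theta)-z|>\delta$ for all $n\in Q_N$. If $\epsilon$ is small in terms of $N_1$, a Neumann series shows that $Q_N$ is $1$-good at this point.
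\end{proof}

\section{Proof of Corollaries \ref{trig} and \ref{dim}}

Suppose a trigonometric polynomial $v$ is constant on a branch at $\theta\in\R^b$. Then it is constant on an irreducible curve $\cC$ through $\theta$. By the Ax--Lindemann theorem \cite{Ax}, the Zariski closure of $\{(e^{2\pi iw_1},\dots,e^{2\pi iw_b}):w\in\cC\}$ in $(\C^*)^b$ is a coset of an algebraic subtorus. This subtorus has positive dimension, so it contains a one-parameter subgroup. Hence $v$ is constant on $\theta+\R k$ for some $k\in\Z^b\setminus\{0\}$.

Conversely, let $v$ be constant on $\theta+\R k$. Choose $\alpha\in\R^d$ with $\|\alpha\cdot n\|_{\R/\Z}\ge c|n|^{-d-1}$ for $n\neq0$. The shift with $\omega n=(\alpha\cdot n)k$ satisfies \eqref{DC}, and $H_\theta$ has constant potential. By the Fourier transform, $M^2_{\delta_0,\theta}(t)$ is comparable to $t^2$. This proves Corollary \ref{trig}.

We check Remark \ref{examples}. On $\theta+\R k$, the highest harmonic of $\sum_j2^j\cos2\pi\theta_j$ cannot cancel, because $2^j>\sum_{i<j}2^i$. For the second statement fix $k$. On $[-M,M]^b\cap\Z^b$ the form $m\cdot k$ takes at least $M$ positive values. So constancy on $\theta+\R k$ imposes at least $2M>b$ independent real linear conditions on $v$, and these depend smoothly on $\theta\in\T^b$. The union of the solution spaces over $\theta$ and $k$ has measure zero.

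Finally, suppose the spectral measure of some $\delta_n$ has a nonzero part that is continuous with respect to $\xi$-dimensional Hausdorff measure, $\xi>0$. By \cite[Theorem 6.1]{Last}, the time-averaged $p$-th moment is then at least $cT^{p\xi/d}$. This contradicts Theorem \ref{main}. Since the vectors $\delta_n$ span $\ell^2(\Z^d)$, Corollary \ref{dim} follows. \qed

\section{Proof of Theorem \ref{one}}

We find one good interval of length $N$ inside any interval of length $(\kappa+1)N$. We use Lagrange interpolation as in \cite{J}, with the degree of a polynomial replaced by the number of zeros of a determinant. For the latter idea see also \cite{HS}.

Fix $\delta>0$ with $\kappa\beta_0+10\delta<a$. By Weierstrass preparation and compactness, the functions $x\mapsto\ln|v(x+iy)-z|$ are bounded in $L^2(\T)$ for small $|y|$. Hence
\[
\cL(y,z,\xi)=\int_\T\ln\bigl(|v(x+iy)-z|+\xi\bigr)\,dx
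\]
is jointly continuous, including at $\xi=0$. Write $\cL=\cL(0,z,0)$. Choose $\xi,y_0>0$ with $2\pi\kappa y_0\le\delta$ such that, for all $z$,
\[
\cL(0,z,\xi)\le\cL+\delta,\qquad\cL(y,z,0)\ge\cL-\delta\quad(|y|\le y_0).
\]
By Hurwitz's theorem we may also assume that each $v-z$ has at most $\kappa$ zeros modulo $1$ in $|\Im\theta|\le y_0$. By compactness there is $c_0>0$ such that for each $z$, some $y\in[y_0/2,y_0]$ has $|v-z|\ge c_0$ on both lines $\Im\theta=\pm y$. None of these choices involves $\alpha$.

\begin{lemma}\label{box}
Let $|\epsilon|\le\epsilon_0(v,A_1,a,\beta_0)$ and $\beta(\alpha)\le\beta_0$. For large $N$, uniformly in $\theta\in\T$ and $z$, there is an interval $I=[j+1,j+N]$ with $0\le j\le\kappa N$ such that
\[
|G_I(m,n)|\le e^{(\kappa\beta_0+9\delta)N-(a-\delta)|m-n|}\qquad(m,n\in I).
\]
\end{lemma}

\begin{proof}
We use repeatedly that Birkhoff averages of an irrational rotation converge uniformly over a uniformly Lipschitz family of functions.

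Let $P(\theta)=\det(H_{[1,N]}(\theta)-z)$. On $\Im\theta=\pm y$ we have
\[
P(\theta)=\det(1+\epsilon B)\prod_{n=1}^N\bigl(v(\theta+n\alpha)-z\bigr),\qquad\|B\|\le C/c_0 .
\]
Take $\epsilon_0$ so small that $\|\epsilon B\|\le1-e^{-\delta}$. Then
\begin{equation}\label{bdry}
|P(\theta)|\ge e^{(\cL-3\delta)N}\qquad(\Im\theta=\pm y).
\end{equation}
Regard $P$ as a function of $w=e^{2\pi i\theta}$ on the annulus $e^{-2\pi y}\le|w|\le e^{2\pi y}$. Deforming $\epsilon$ to $0$ shows that it has at most $\kappa N$ zeros there.

Fix a real $\theta$ and put $q=e^{2\pi i\alpha}$. Let $\mathcal I$ be the Lagrange polynomial that agrees with $P$ at the nodes $w_j=e^{2\pi i\theta}q^j$, $0\le j\le\kappa N$. Then $P-\mathcal I$ has at least $\kappa N+1$ zeros. By Rouch\'e's theorem, $|\mathcal I|\ge|P|$ somewhere on the boundary of the annulus.

We now estimate the Lagrange basis. By equidistribution on $|w|=e^{2\pi y_0}$ and the maximum principle, $\prod_{i\ne j}|w-w_i|\le e^{2\delta N}$ on the annulus. For the denominators we use an identity of Hardy and Littlewood \cite{HL},
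\[
\sum_{n\ge0}\frac{w^n}{(1-q)\cdots(1-q^n)}=\exp\sum_{n\ge1}\frac{w^n}{n(1-q^n)}.
\]
It holds because both power series solve $F(qw)=(1-w)F(w)$ with $F(0)=1$. The right side is holomorphic for $|w|<e^{-\beta_0}$. Therefore $\Pi_n=\prod_{i=1}^n|1-q^i|\ge ce^{-(\beta_0+\delta/\kappa)n}$, and
\[
\prod_{i\ne j}|w_j-w_i|=\Pi_j\Pi_{\kappa N-j}\ge c^2e^{-(\kappa\beta_0+\delta)N}.
\]
So $|\mathcal I|\le e^{(\kappa\beta_0+4\delta)N}\max_j|P(\theta+j\alpha)|$ on the annulus. By \eqref{bdry}, some $I=[j+1,j+N]$ satisfies
\[
|\det(H_I-z)|\ge e^{(\cL-\kappa\beta_0-7\delta)N}.
\]

Conjugate $H_I-z$ by the diagonal matrix $e^{\pm(a-\delta)n}$. For small $\epsilon_0$, row $n$ of the result has $\ell^1$ norm at most $|v(\theta+n\alpha)-z|+\xi$. So its cofactors are at most
\[
\xi^{-1}\prod_{n\in I}\bigl(|v(\theta+n\alpha)-z|+\xi\bigr)\le e^{(\cL+2\delta)N}.
\]
Cramer's rule, for both signs, finishes the proof.
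\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{one}]
Suppose $\|G(z)\|\le t$. For large $n>0$ let $N=\lfloor(n-1)/(\kappa+1)\rfloor$. The interval $I$ of Lemma \ref{box} separates $0$ from $n$. With $R_\Lambda$ the restriction to $\Lambda$, the Schur complement
\[
\mathcal H=H_{I^c}-z-R_{I^c}H_\theta R_IG_IR_IH_\theta R_{I^c}
\]
has inverse $R_{I^c}GR_{I^c}$. If $x,x'$ lie on opposite sides of $I$, then $|x-x'|>N$, and Lemma \ref{box} gives
\[
|\mathcal H(x,x')|\le CN^2e^{(\kappa\beta_0+9\delta)N-(a-\delta)|x-x'|}.
\]
Let $\chi$ be the indicator of the left half of $I^c$. Summing over $x,x'$ we get
\[
\|[\chi,\mathcal H]\|\le CN^2e^{-(a-\kappa\beta_0-10\delta)N}.
\]
Since $[\chi,\mathcal H^{-1}]=-\mathcal H^{-1}[\chi,\mathcal H]\mathcal H^{-1}$, both $|G(0,n)|$ and $|G(n,0)|$ are at most $Ct^2e^{-cn}$. Shifting the phase gives $|G(m,n)|\le Ct^2e^{-c|m-n|}$ for all $m,n$. We conclude as in Section \ref{secmain}, now with $R=C\ln t$.
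\end{proof}

\appendix
\section{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of (1)]
At $\theta=-\omega/2$ the operator commutes with the reflection $j\mapsto1-j$. For $j,n\ge1$ and $z=E+i/T$, the functions
\[
G_\pm(j,n)=G(j,n)\pm G(1-j,n)
\]
are the Green's functions of $H_{[1,\infty)}\pm\epsilon\langle\cdot,\delta_1\rangle\delta_1$. Thus $1/G_+(1,1)-1/G_-(1,1)=2\epsilon$. So for each $E$, one of the two signs has $|G_\pm(1,1)|\le1/|\epsilon|$. For that sign and $|E|\le K$, the three-term recursion in each variable gives $|G_\pm(j,n)|\le e^{Cn}$ for $1\le j\le2n$. Hence
\[
|G(j,n)|^2\le2|G(1-j,n)|^2+e^{Cn}\qquad(1\le j\le2n,\ |E|\le K).
\]
By Parseval's formula, the time-averaged probability of moving from $n$ to $j$ is $\frac1{\pi T}\int|G(j,n)|^2dE$. The energies $|E|>K$ contribute $O(1/T)$ in total. So the averaged probability $P$ of being outside $[1,2n]$ satisfies
\[
1-P\le2P+e^{Cn}/T .
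\]
For $n=\lfloor c\ln T\rfloor$ with small $c$, this gives $P\ge1/4$. Therefore $\langle|X|^p_{\delta_0,\theta+n\omega}\rangle(T)\ge n^p/4$.
\end{proof}

\begin{proof}[Proof of (2)]
Fix $a/2<\beta'<\beta(\alpha)$ and put $\nu=1-a/(2\beta')$. There are arbitrarily large $q\in\mathbb N$ with $\|q\alpha\|_{\R/\Z}\le s:=e^{-\beta'q}$. Let $E_*$ be the top of the spectrum, which does not depend on $\theta$. Put $\cE_\theta(\psi)=\langle(E_*-H_\theta)\psi,\psi\rangle\ge0$. Then
\begin{equation}\label{form}
\cE_\theta(\psi)-\cE_\theta(|\psi|)=\epsilon\sum_{m,n}a_{m-n}\bigl(|\psi_m\psi_n|-\Re(\psi_m\overline{\psi_n})\bigr),
\end{equation}
and every term on the right is nonnegative. We first show that states near $E_*$ are spread out:
\begin{equation}\label{spread}
\|\psi\|=1,\quad\cE_\theta(\psi)\le s^2\quad\Longrightarrow\quad\|\psi\|_\infty\le Cs^{\nu/6}.
\end{equation}

By \eqref{form} we may assume $\psi\ge0$. The function $x\mapsto\cE_x(\psi)$ is nonnegative and has bounded second derivative. So
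\[
\cE_{\theta+q\alpha}(\psi)\le\cE_{\theta+q\alpha}(\psi)+\cE_{\theta-q\alpha}(\psi)\le2\cE_\theta(\psi)+Cs^2 .
\]
Hence $F_n=\psi_n+i\psi_{n-q}$ has $\cE_\theta(F)\le Cs^2$. For $w=F_{n+q}\overline{F_n}$, \eqref{form} gives $|w|-\Re w\le Cs^2e^{aq}=Cs^{2\nu}$. Since $|w|\le2$, it follows that
\[
|\psi_n^2-\psi_{n+q}\psi_{n-q}|=|\Im w|\le\xi:=Cs^\nu .
\]
Let $M=\psi_{n_0}$ be the maximum of $\psi$, and put $x_j=\psi_{n_0+jq}$. If $M^2<8\xi$ we are done. Otherwise $x_{j+1}x_{j-1}\ge x_j^2e^{-8\xi/M^2}$ whenever $x_j\ge M/2$. As $x_{-1}\le x_0$, induction on the ratios $x_{j+1}/x_j$ gives
\[
x_j\ge Me^{-8j^2\xi/M^2}\ge M/2\qquad\bigl(0\le j\le M/(4\sqrt\xi)\bigr).
\]
Thus $1\ge M^3/(16\sqrt\xi)$, which proves \eqref{spread}.

Now let $p>72/\nu$, and suppose $\beta^+_{\delta_0,\theta}(p)=0$ for all $\theta$. The averaged moments are lower semicontinuous in $\theta$. By Baire's theorem there is an interval $J$ such that $\langle|X|^p_{\delta_0,\theta}\rangle(T)\le CT$ for all $\theta\in J$ and all $T\ge C$.

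Put $T=s^{-8}$ and $\mathcal R=(E_*+1/T-H_0)^{-1}$, where $H_0$ is the operator with phase $0$. It has norm $T$ and nonnegative entries. By the Combes--Thomas estimate, $\mathcal R(m,n)\le2Te^{-c|m-n|/T}$. Schur's test then gives
\[
T\le\sup_n\|\mathcal R\delta_n\|_1\le C(T\ln T)^{1/2}\sup_n\|\mathcal R\delta_n\|+1 .
\]
So $\|\mathcal R\delta_n\|\ge T^{1/3}$ for some $n$. Choose $j\ne n$ with $\theta:=j\alpha\in J$ and $|j-n|\le C$. The identity $\mathcal R(E_*+1/T-H_0)\delta_j=\delta_j$ and positivity give $C\mathcal R\delta_j\ge\epsilon a_{n-j}\mathcal R\delta_n$ entrywise. By the spectral theorem, $u=(H_\theta-E_*-i/T)^{-1}\delta_0$ satisfies
\[
\|u\|\ge\|\mathcal R\delta_j\|\ge cT^{1/3}\ge s^{-2}.
\]
Also $\cE_\theta(u)=-\Re u_0\le\|u\|$. So \eqref{spread} applies to $u/\|u\|$, and at least half of its mass lies in $|n|\ge cs^{-\nu/3}$. On the other hand, $u=i\int_0^\infty e^{iE_*t-t/T}e^{-itH_\theta}\delta_0\,dt$. By the Cauchy--Schwarz inequality,
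\[
cs^{-p\nu/3}\le\sum_n|n|^p|u_n|^2\le T^2\langle|X|^p_{\delta_0,\theta}\rangle(2T)\le Cs^{-24}.
\]
This fails for large $q$, since $p>72/\nu$.
\end{proof}

\end{document}
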